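\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\Wl}{W^{1,p}_{\mathrm{loc}}}
\newcommand{\Wd}{\dot W^{1,p}}

\begin{document}
\title[Natural growth terms up to the critical constant]{Pointwise bounds for equations with natural growth terms up to the critical Hardy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[-\Delta_pu=\sigma u^{p-1}+\omega\ \text{ in }\R^n,\qquad \inf u=0,\]
with nonnegative measures $\sigma,\omega$ and $1<p<n$. A positive solution can exist only if $\sigma$ satisfies Hardy's inequality with a constant $\lambda\le1$. For small $\lambda$, Jaye and Verbitsky bounded solutions from above and below by two different expressions, and asked for matching bounds. We give matching bounds for every $\omega$. If $p>p_n=\max\{\sqrt{n-1},(n+1)/3\}$, they hold in the whole range $\lambda\le1$, endpoint included, with constants depending only on $n$ and $p$. For the other exponents they hold when $\lambda<1$. They fail at $\lambda=1$ for every $p<p_n$.
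\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Let $1<p<n$, put $s=1/(p-1)$, and let $\sigma$ and $\omega\ne0$ be nonnegative Radon measures on $\R^n$. This paper concerns the pointwise size of solutions of
\begin{equation}\label{eq}
-\Delta_pu=\sigma u^{p-1}+\omega\ \text{ in }\R^n,\qquad\inf_{\R^n}u=0.
\end{equation}
A \emph{supersolution} is a positive $p$-superharmonic function whose Riesz measure satisfies $\mu[u]\ge u^{p-1}\sigma+\omega$. It is a \emph{solution} if equality holds and $\inf u=0$. Let $\lambda=\lambda(\sigma)$ be the least constant in the Hardy inequality
\[\int|\phi|^p\,d\sigma\le\lambda\int|\nabla\phi|^p\,dx,\qquad\phi\in C_0^\infty(\R^n).\]
If there is a supersolution, then $\lambda\le1$; see \eqref{picone}. Our aim is to estimate solutions under this necessary condition alone.

\subsection{} Jaye and Verbitsky \cite[Theorems 1.1 and 2.1]{JV12}, continuing their work \cite{JV13} on the case $\omega=\delta_y$, obtained lower and upper bounds of the form
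\begin{equation}\label{JV}
\int_0^\infty\Bigl(\frac{e^{c\W^r\sigma(x)}}{r^{n-p}}\int_{B(x,r)}e^{c\mathbf V^r\sigma}\,d\omega\Bigr)^{s}\frac{dr}r .
\end{equation}
Here $\mathbf V^r\sigma$ is one of the two potentials
\[\W^r\sigma(z)=\int_0^r\Bigl(\frac{\sigma(B(z,t))}{t^{n-p}}\Bigr)^s\frac{dt}t,\qquad
\mathbf I^r\sigma(z)=\int_0^r\frac{\sigma(B(z,t))}{t^{n-p}}\frac{dt}t .\]
For $p\ge2$ their lower bound uses $\mathbf I^r$ and their upper bound uses $\W^r$. For $p<2$ the roles are reversed. The upper bound requires $\lambda$ to be small. Problem 1.4 of \cite{JV12} asks for one expression which, with two values of $c$, serves on both sides for every $\omega$.

For $p=2$ and $\lambda<1$ such bounds are due to Frazier, Nazarov and Verbitsky \cite{FNV14}. The homogeneous equation with a form bounded potential was studied in \cite{JMV13}, again below the critical constant. For sub-natural growth terms $\sigma u^q$, $q<p-1$, matching bounds in terms of intrinsic potentials were found in \cite{CV17,Ver21}.

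As $\lambda$ approaches $1$, the potentials of $\sigma$ cease to control the solution. If $\sigma$ is a multiple of surface measure on a sphere, they stay bounded as $\lambda\uparrow1$, yet at $\lambda=1$ there is no solution. A bound valid for $\lambda\le1$ must therefore involve more information about $\sigma$. We use two objects, neither of which depends on $\omega$. The first is a \emph{ground state} $h$, a positive solution of $-\Delta_ph=\sigma h^{p-1}$ defined in Section \ref{main}. The second is the capacity of the energy
\[\En(\phi)=\int|\nabla\phi|^p\,dx-\int|\phi|^p\,d\sigma\]
on the homogeneous Sobolev space $\Wd=\Wd(\R^n)$. For a union of cubes $E$ and a cube $Q$, set
\[\cp_\sigma(E)=\inf\{\En(\phi):\phi\ge1\text{ a.e.\ on }E\},\qquad
\kappa(Q)=\frac{\cp_p(Q)}{\cp_\sigma(Q)}\in[1,\infty],\]
where $\cp_p$ is the usual $p$-capacity. Throughout, $v_E$ denotes $\inf_Ev$.

\subsection{An example theorem} The range in which $\lambda\le1$ suffices is governed by
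\[p_n=\max\Bigl\{\sqrt{n-1},\ \frac{n+1}3\Bigr\}.\]
For a point mass our result reads as follows.

\begin{thm}\label{thm0}
Let $p>p_n$, $\lambda\le1$ and $\omega=\delta_y$. Let $Q(t)$ be the cube of side $t$ centred at $y$, and put
\[I(r)=\int_0^r\frac1{t^{n-p}}\int_{Q(t)}\Bigl(\frac h{h_{Q(t)}}\Bigr)^{p-1}d\sigma\,\frac{dt}t .\]
Then \eqref{eq} has a solution if and only if $\kappa(Q(1))$ and $I(1)$ are finite. In that case there is a solution $u$ such that, with $r=3|x-y|$, the value $u(x)$ lies between the two values of
\[c\,r^{-(n-p)s}\Bigl(\kappa(Q(r))\frac{h(x)}{h_{Q(r)}}\Bigr)^ce^{cI(r)}\]
at $c=c_1$ and $c=c_2$. The positive constants $c_1,c_2$ depend only on $n$ and $p$.
\end{thm}

\subsection{} The general theorems are stated in Section \ref{main}, and Section \ref{prelim} collects the tools. Section \ref{local} contains a local estimate for quotients of supersolutions, which takes the place of the smallness of $\sigma$. This is the only point at which $p_n$ enters. Sections \ref{upper} and \ref{lower} derive the upper and lower bounds from it by stopping time arguments. Solutions are constructed in Section \ref{exist}. Section \ref{examples} treats special cases and shows that $p_n$ is sharp.

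\section{Main results}\label{main}

\subsection{} We work under the hypothesis
\begin{equation}\tag{H}\label{H}
p>p_n\ \text{ and }\ \lambda\le1,\qquad\text{or}\qquad\lambda\le\lambda_0<1.
\end{equation}
In the first case all constants depend only on $n$ and $p$. In the second they may also depend on $\lambda_0$.

Let $\sigma_j=(1-1/j)\one_{B(0,j)}\sigma$, and let $h_j\in1+\Wd$ be the minimal solution of $-\Delta_ph_j=\sigma_jh_j^{p-1}$ with $h_j\ge1$. A \emph{ground state} $h$ is a $p$-superharmonic a.e.\ limit of a subsequence of $h_j/\inf_{[0,1)^n}h_j$. One always exists, and we fix it together with the subsequence.

Let $\Q$ be the family of cubes $3R$, where $R$ runs over the half-open dyadic cubes. This family is a union of $3^n$ dyadic lattices (cf.\ \cite{LN19}). Sums over cubes $P$ are always taken over $P\in\Q$. For a compactly supported measure $\nu$ and $P\in\Q$ with side $\ell(P)$, put
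\[d_P(\nu)=\Bigl(\frac{\nu(P)}{\ell(P)^{n-p}}\Bigr)^s,\qquad
V_P(\nu)=\sum_{P'}d_{P'}(\nu),\qquad\alpha_P(\nu)=\frac{d_P(\nu)}{V_P(\nu)},\]
where $P'$ runs over $P$ and its ancestors in its own lattice, and $0/0=0$. Thus $\alpha_P(\nu)\in[0,1]$ is the relative increment of the dyadic Wolff potential of $\nu$ at $P$. The corresponding quantity for $h$ is
\[\beta_P=\Bigl(\frac1{\ell(P)^{n-p}}\int_P\Bigl(\frac h{h_P}\Bigr)^{p-1}d\sigma\Bigr)^s .\]
The potential which replaces $\mathbf V^r\sigma$ in \eqref{JV} is
\[\E^r(\nu)(z)=\sum_{P\ni z,\ \ell(P)\le r}e_P(\nu),\qquad
e_P(\nu)=\beta_P^{p-1}\bigl(\beta_P+\alpha_P(\nu)\bigr)^{2-p},\]
with $e_P=0$ if $\beta_P=0$. It behaves like a Riesz potential at scales where $\alpha_P\approx1$, and like a Wolff potential where $\alpha_P\lesssim\beta_P$. Finally, for $c>0$ define
\[M_c(P)=\int_Pe^{c\,\E^{\ell(P)}(\omega|_P)}\,d\omega,\qquad
D_c(P)=\Bigl(\frac{M_c(P)}{\ell(P)^{n-p}}\Bigr)^s,\]
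\[F_c(x)=\sum_{P\ni x}\Bigl(\frac{h(x)}{h_P}\Bigr)^cD_c(P).\]

\begin{thm}\label{thm1}
Assume \eqref{H}. There are constants $c_1,c_2>0$ with the following properties.

(i) Every supersolution of \eqref{eq} satisfies $u\ge c_1F_{c_1}$ in $\R^n$.

(ii) If $F_{c_2}$ is finite at one point, then \eqref{eq} has a solution with $u\le c_2F_{c_2}$ in $\R^n$.
\end{thm}

If $h$ decays like a power at infinity, as it does for $\sigma=(\frac{n-p}p)^p|x|^{-p}$, the large cubes can make $F_{c_2}$ infinite. For compactly supported data they can be replaced by a single term. If $Q\in\Q$ carries $\omega$ and $x\in Q$, put
\[F_c^Q(x)=\sum_{P\ni x,\ \ell(P)\le\ell(Q)}\Bigl(\frac{h(x)}{h_P}\Bigr)^cD_c(P)
+\Bigl(\kappa(Q)\frac{h(x)}{h_Q}\Bigr)^cD_c(Q).\]

\begin{thm}\label{thm2}
Assume \eqref{H}, let $\omega$ have compact support, and let $Q$ range over the cubes of $\Q$ which carry $\omega$.

(i) Every supersolution satisfies $u\ge c_1F^Q_{c_1}$ on each $Q$.

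(ii) If $\kappa(Q)M_{c_2}(Q)<\infty$ for one $Q$, then \eqref{eq} has a solution with $u\le c_2F^Q_{c_2}$ on each $Q$.
\end{thm}

The exponent $p_n$ cannot be lowered.

\begin{thm}\label{thm3}
Let $p<p_n$, or $p=p_n\ge2$. There is a measure $\sigma$ with $\lambda\le1$ and the following property. For every $c>0$ there is a bounded, compactly supported density $\omega$ such that $F_c\not\equiv\infty$, but no supersolution satisfies $u\le cF_c$.
\end{thm}

For example, when $p=2$, Theorem \ref{thm1} holds for all $\lambda\le1$ if and only if $n\le4$.

\begin{rem}
For $\lambda<1$ the ground state can be eliminated in favour of $\sigma$, and Theorem \ref{thm1} then implies the bounds \eqref{JV}; see Section \ref{sub}. As in \cite{JV12}, the constants $c_1$ and $c_2$ differ.

Two matters are left open at $\lambda=1$. The pairs $(n,p)=(3,\sqrt2)$ and $(4,\sqrt3)$ are covered by neither Theorem \ref{thm1} nor Theorem \ref{thm3}. We also do not prove an analogue of Theorem \ref{thm2} for data with unbounded support.
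\end{rem}

\section{Preliminaries}\label{prelim}

\subsection{Notation} The symbols $\lesssim$ and $\approx$ hide constants of the kind described after \eqref{H}. We write $\W=\W^\infty$ and $\|\nu\|=\nu(\R^n)$. For a positive $p$-superharmonic function $v$ we put $Lv=\mu[v]-v^{p-1}\sigma$. Sobolev functions are taken quasicontinuous. By Hardy's inequality, $\sigma$ vanishes on sets of $p$-capacity zero.

\subsection{Superharmonic functions} We use the following standard facts about positive $p$-superharmonic functions on $\R^n$.

(P1) \emph{Potential estimates} \cite{KM94,PV08}. We have $v\approx\inf v+\W\mu[v]$. Every measure $\nu$ with $\W\nu\not\equiv\infty$ equals $\mu[v]$ for some $v$ with $\inf v=0$. Also $\cp_p(\{\W\nu>t\})\lesssim t^{1-p}\|\nu\|$ \cite{AH96}.

(P2) \emph{Weak Harnack inequality} \cite{HKM}. For each cube $Q$ we have $\int_{3Q}v^{p-1}dx\lesssim|Q|v_{3Q}^{p-1}$. In particular $v_Q\approx v_{3Q}$.

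(P3) \emph{Minima.} We have $\mu[\min(v_1,v_2)]=\mu[v_1]$ on $\{v_1<v_2\}$. If $Lv_1,Lv_2\ge0$, then $L\min(v_1,v_2)\ge0$. For bounded functions one tests with $\eta\min(1,(v_2-v_1)_+/\varepsilon)$ and its complement to $\eta$. The general case follows by truncation, since $v$ is a local renormalized solution \cite{KKT11}.

(P4) \emph{Compactness} \cite{KM92,TW02}. If $(v_j)_Q$ is bounded for some cube $Q$, then a subsequence converges a.e.\ to a $p$-superharmonic function $v\le\liminf v_j$, and $\mu[v_j]\to\mu[v]$ weakly. We may also assume convergence $\sigma$-a.e. Indeed, $|\min(v_j,k)-\min(v,k)|$ tends weakly to $0$ in $\Wl$, and $\sigma$ is locally in the dual space.

(P5) \emph{Minimal solutions.} Suppose that $\lambda<1$ and $\sigma$ has compact support. Let $0\le\nu\in(\Wd)^*$ and $b\in\{0,1\}$. The iterates
\[v_0=b,\qquad-\Delta_pv_{k+1}=\sigma v_k^{p-1}+\nu,\qquad v_{k+1}-b\in\Wd,\]
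increase. Testing with $v_{k+1}-b$ shows that their energies are bounded. Their limit solves $Lv=\nu$. By the comparison principle it lies below every $\tilde v\in\Wl$ with $\tilde v\ge b$ and $L\tilde v\ge\nu$.

\smallskip
Every cube $E$ lies in a cube of $\Q$ of each available side length $\ge\frac32\ell(E)$. Hence $\W\nu(x)\approx\sum_{P\ni x}d_P(\nu)$. If $E$ is a point or a cube, (P1) gives
\begin{equation}\label{inf}
v_E\approx\inf v+\sum_{P\supset E}d_P(\mu[v]).
\end{equation}
When $Lh=0$ we have $\beta_P=d_P(\mu[h])/h_P\lesssim1$. Consider the partial sums in \eqref{inf} for $v=h$, taken from large cubes to small ones. Consecutive partial sums are comparable, and the logarithm of their ratio is comparable to the sum of the $\beta_P$ in that generation. Therefore
\begin{equation}\label{log}
1+\log\frac{h_E}{h_Q}\approx1+\sum_{P\supset E,\ \ell(P)\le\ell(Q)}\beta_P\qquad(E\subset Q).
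\end{equation}
Note also that $e_P\le\beta_P+\alpha_P\lesssim1$, that $e_P$ increases with $\beta_P$, and that $e_P$ changes by a bounded factor when $\beta_P$ does.

\subsection{Picone's identity} For vectors (or scalars) $\xi,\zeta$ put
\[A(\xi)=|\xi|^{p-2}\xi,\qquad G(\xi,\zeta)=|\xi|^2(|\xi|+|\zeta|)^{p-2},\]
\[B(\xi,\zeta)=|\xi|^p-pA(\zeta)\cdot\xi+(p-1)|\zeta|^p.\]
The ratio $G(\xi,\zeta)/|\xi|$ increases with $|\xi|$, and
\[B(\xi,\zeta)\approx|A(\xi)-A(\zeta)|\,|\xi-\zeta|\approx G(\xi-\zeta,\zeta)\approx G(\xi-\zeta,\xi).\]

Let $v$ be positive and $p$-superharmonic, and let $a=\nabla\log v$. Then $\log v\in\Wl$ and $-\Delta_p\log v=(p-1)|a|^p+v^{1-p}\mu[v]$, by \cite[Proposition 7.1]{JV12}. Test this with $\phi^p$, where $0\le\phi\in\Wd$ is at first Lipschitz with compact support. We obtain
\begin{equation}\label{logc}
\int\phi^p|a|^p\,dx\lesssim\int|\nabla\phi|^p\,dx,
\end{equation}
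\begin{equation}\label{picone}
\En(\phi)=\int B(\nabla\phi,\phi a)\,dx+\int\phi^pv^{1-p}\,dLv .
\end{equation}
For $\phi=v\psi$ the first integrand is comparable to $v^pG(\nabla\psi,\psi a)$. This is the simplified energy of \cite{PTT08}.

\begin{lem}\label{coer}
Let $v\in\Wl$ be $p$-superharmonic with $v\ge1$ on $Q$. Let $\psi\in W_0^{1,p}(Q)$, with $0\le\psi\le1$ and $v\psi\in W^{1,p}$. For $0\le q<p-1$,
\[\int v^q\psi^p|a|^p\,dx+\int\psi^p\,d\mu[v]\le C_q\int v^{p-1/2}|\nabla\psi|^p\,dx .\]
If $Lv\ge0$, the last integral is $\lesssim\En(v\psi)$.
\end{lem}

\begin{proof}
Testing $\mu[v]\ge0$ with $v^{q-p+1}\psi^p$ gives $\int v^q\psi^p|a|^p\le C_q\int v^q|\nabla\psi|^p$. This bounds the first term. Taking $q=p-1-s/2$, we also get the second, since
\[\int\psi^pd\mu[v]\le p\int|\nabla v|^{p-1}\psi^{p-1}|\nabla\psi|\lesssim\int v^{q}\psi^p|a|^p+\int v^{p-1/2}|\nabla\psi|^p.\]

If $p\ge2$, the last claim follows from $|\nabla\psi|^p\le G(\nabla\psi,\psi a)$. If $p<2$ and $0<\varepsilon\le1$, then
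\[|\nabla\psi|^p\le C\varepsilon^{p-2}G(\nabla\psi,\psi a)+\varepsilon^p\psi^p|a|^p.\]
Take $\varepsilon=\delta v^{-1/2}$ and multiply by $v^{p-1/2}$. The first term is at most $C_\delta v^pG$. The second is $\delta^pv^{(p-1)/2}\psi^p|a|^p$, whose integral is absorbed when $\delta$ is small.
\end{proof}

\subsection{Changing the measure in $\E^r$} Our arguments produce $\E^r$ evaluated at the Riesz measure of the unknown solution. The next lemma lets us evaluate it at the data instead.

\begin{lem}\label{change}
Let $\nu\le\tilde\nu$ have compact support, and let $\{\nu_1,\nu_2\}=\{\nu,\tilde\nu\}$. For every $c>0$ there is $c'=c'(c,n,p)$, with $c'\to0$ as $c\to0$, such that
\[\int e^{c\E^r(\nu_1)}d\nu\lesssim\|\tilde\nu\|^{1/2}\Bigl(\int e^{c'\E^r(\nu_2)}d\nu\Bigr)^{1/2}.\]
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to find $N\ge0$ such that, for all $\delta>0$,
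\begin{equation}\label{N}
\int e^Nd\nu\le2\|\tilde\nu\|,\qquad\E^r(\nu_1)\le C_\delta\E^r(\nu_2)+\delta N\quad\nu\text{-a.e.}
\end{equation}
We do this in one lattice; afterwards one averages the $3^n$ functions $N$.

For $\nu(P)>0$ let $f_P=\tilde\nu(P)/\nu(P)\ge1$. The initial stopping cubes are those of a generation so large that $\nu(P)$ and $\tilde\nu(P)$ no longer change on passing to ancestors. The stopping children of $P$ are the maximal $R\subset P$ for which $\xi_R=\log(f_R/f_P)$ satisfies $|\xi_R|\ge8$. Summing over them,
\[\sum_R\nu(R)e^{\xi_R/2+|\xi_R|/4}\le e^{-2}\sum_R\nu(R)(1+e^{\xi_R})\le\tfrac12\nu(P).\]
Iterate this and use $f\ge1$. It follows that $N=\frac14\sum_R|\xi_R|\one_R$, summed over all non-initial stopping cubes, satisfies the first inequality in \eqref{N}.

Now let $P_k$ be the decreasing chain of cubes containing a $\nu$-typical point. Write $\alpha_k=\alpha_{P_k}(\nu)$, $\tilde\alpha_k=\alpha_{P_k}(\tilde\nu)$, and
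\[x_k=s\log f_{P_k},\qquad y_k=\log\bigl(V_{P_k}(\tilde\nu)/V_{P_k}(\nu)\bigr).\]
Initially $x_k=y_k$. In general $y_k$ lies between $y_{k-1}$ and $x_k$, and
\[x_k-y_k=\log\frac{\tilde\alpha_k}{\alpha_k},\qquad
|y_k-y_{k-1}|=\Bigl|\log\frac{1-\alpha_k}{1-\tilde\alpha_k}\Bigr|\ge|\alpha_k-\tilde\alpha_k|.\]
Let $I_k\ni x_k$ be the interval of radius $8s$ about the value of $x$ at the smallest stopping cube containing $P_k$. Call $k$ \emph{bad} if $|x_k-y_k|>16s$. Passing from $y_{k-1}$ to $y_k$ never increases the distance to $I_k$. If $k$ is bad, it decreases that distance by $|y_k-y_{k-1}|$. The intervals $I_k$ travel a total distance $4sN$. Hence, with $\alpha_k^*=\max(\alpha_k,\tilde\alpha_k)$,
\[\sum_{k\text{ bad}}\alpha_k^*\lesssim\sum_{k\text{ bad}}|y_k-y_{k-1}|\le4sN .\]
If $k$ is not bad, or if $\beta_{P_k}\ge\eta\alpha_k^*$, then $e_{P_k}(\nu)$ and $e_{P_k}(\tilde\nu)$ agree up to a factor $C_\eta$. Otherwise both are $\lesssim\eta^{\min(1,p-1)}\alpha_k^*$. Choosing $\eta$ small proves \eqref{N}.
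\end{proof}

\section{A local estimate for quotients}\label{local}

\emph{From here to the end of Section \ref{lowmass}, $\sigma$ and $h$ stand for one of the pairs $\sigma_j,h_j$.} Thus $\lambda<1$, $\sigma$ has compact support, $h\in\Wl$, $\inf h=1$ and $Lh=0$. No constant will depend on $j$.

\subsection{} The next proof is a De Giorgi iteration on a quotient. For $\sigma=0$, an iteration on quotients is used at the boundary in \cite{Har26}. To gain a dimension we place the gradient of each cutoff on well chosen surfaces, a device taken from Bella and Sch\"affner \cite{BS21,BS23}.

\begin{prop}\label{key}
There is a constant $K\ge2$ with the following property. Let $Lu,Lv\ge0$, with $u\in\Wl$. Let $Q$ be a cube with $u_Q=v_Q$, and let $D>\int_{3Q}u\,dLu$. Then there is $0\le\phi\in W_0^{1,p}(3Q)$ with
\[\phi=u\ \text{ q.e.\ on }2Q\cap\{u>Kv\},\qquad\En(\phi)\lesssim D.\]
In particular, if $Lu=0$ on $3Q$, then $u\le Kv$ on $Q$.
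\end{prop}

\begin{proof}
Normalize so that $\ell(Q)=u_{3Q}=1$. Put $a=\nabla\log u$, $b=\nabla\log v$ and $t=\log(u/v)$.

\emph{Step 1: a Caccioppoli inequality.} Let $\psi=\eta f(t)$, where $\eta$ is a Lipschitz cutoff in $3Q$ and $f:\R\to[0,1]$ is Lipschitz and nondecreasing. By \eqref{logc}, $u\psi\in W_0^{1,p}(3Q)$. Write \eqref{picone} for $\phi=u\psi$ relative to $u$ and to $v$, and subtract:
\[\int u^p\bigl[\psi^pB(a,b)+(A(a)-A(b))\cdot\nabla\psi^p\bigr]dx\le\int\psi^pu\,dLu .\]
The term containing $f'$ is nonnegative. For the term containing $\nabla\eta$ we use
\[\eta^{p-1}|\nabla\eta|\,|A(a)-A(b)|\le\varepsilon\eta^pG(\nabla t,a)+C_\varepsilon G(\nabla\eta,\eta a).\]
Letting $f$ increase to $\one_{(k,\infty)}$, where $-\infty\le k<\infty$, we get
\begin{equation}\label{cacc}
\int_{t>k}u^p\eta^pG(\nabla t,a)\le C_p\int_{t>k}u^pG(\nabla\eta,\eta a)+C_p\int\eta^pu\,dLu .
\end{equation}
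No hypothesis on $\sigma$ has been used so far.

For $k<k'\le k+1$ take $f(t)=\min\{1,(t-k)_+^2/(k'-k)^2\}$. The square ensures that $G(f'\nabla t,fa)\lesssim(k'-k)^{-C}G(\nabla t,a)$, also when $p<2$. So \eqref{picone} and \eqref{cacc} give
\begin{equation}\label{cacc2}
\En(u\eta f(t))\lesssim(k'-k)^{-C}\Bigl(\int_{t>k}u^pG(\nabla\eta,\eta a)+D\Bigr).
\end{equation}

\emph{Step 2: exponents.} Let $\theta=(p-2)_+/p$. We choose $q$ and $\chi>1$ so that $W^{1,p}\subset L^{p\chi}$ on cubes of dimension $n-1$, and
\begin{equation}\label{exps}
\delta:=\theta q+(1-\theta)q\chi-p>0 .
\end{equation}
In the second case of \eqref{H} we take $q=p$. In the first we take $q<p-1$ close to $p-1$. If $p\ge n-1$, any $\chi$ is allowed. Otherwise let $\chi=(n-1)/(n-1-p)$. Then \eqref{exps} at $q=p-1$ says $n-1<p^2$ for $p\le2$, and $n-1<3p-2$ for $p\ge2$. This is exactly the condition $p>p_n$.

Put
\[J(\psi)=\int_{\frac52Q}u^q\bigl(\psi^p(1+|a|^p)+|\nabla\psi|^p\bigr)dx .\]
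For the functions $\psi$ of Step 1 we have $J(\psi)\lesssim\En(u\psi)$. When $q<p-1$ this follows from Lemma \ref{coer} and Poincar\'e's inequality. When $q=p$ it follows from \eqref{logc} and $\En(\phi)\ge(1-\lambda_0)\int|\nabla\phi|^p$.

We may also assume $J(1)\lesssim1$. For $q<p-1$ this follows from (P2) and the first line of the proof of Lemma \ref{coer}. For $q=p$, we have $G(\nabla\eta,\eta a)\le\varepsilon\eta^p|a|^p+C_\varepsilon|\nabla\eta|^p$, so \eqref{picone} and \eqref{logc} give
\[\int|\nabla(u\eta)|^p\lesssim\int u^p|\nabla\eta|^p+D.\]
Sobolev's inequality, the usual lowering of the exponent in a reverse H\"older inequality, and (P2) then give $J(1)\lesssim1+D$. If $D\ge1$, the function $\phi=u\eta$ already has the required properties.

\emph{Step 3: choice of the cutoff.} Let $2\le r'<r\le\frac52$, and suppose that $\psi=1$ on $rQ\cap\{t>k\}$. For half of the values $\varrho\in(r',r)$, the integral over $\partial(\varrho Q)$ of the integrand of $J(\psi)$ is at most $Z=CJ(\psi)/(r-r')$. On $S=\partial(\varrho Q)\cap\{t>k\}$ we then have
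\[\int_Su^q|a|^p\le Z,\qquad\int_Su^{q\chi}\lesssim Z^\chi,\]
the latter by Sobolev's inequality for $u^{q/p}\psi$ on each face. Since $u\gtrsim e^k$ on $S$, H\"older's inequality and \eqref{exps} give
\[\int_Su^p(1+|a|^{p\theta})\lesssim e^{-\delta k}(Z^{\chi}+Z^{\chi'}),\qquad\chi'=\theta+(1-\theta)\chi>1.\]
Choose $\eta$ constant on each $\partial(\varrho Q)$, equal to $1$ on $r'Q$ and to $0$ off $rQ$, with $|\nabla\eta|\lesssim1/(r-r')$ carried by the surfaces just selected. Note that $G(\nabla\eta,\eta a)\lesssim(r-r')^{-C}(1+|a|^{p\theta})$. The function $\psi'=\eta f(t)$ equals $1$ on $r'Q\cap\{t>k'\}$. By \eqref{cacc2},
\begin{equation}\label{step}
J(\psi')\lesssim\En(u\psi')\lesssim
\frac{e^{-\delta k}\bigl(J(\psi)^\chi+J(\psi)^{\chi'}\bigr)+D}{\bigl((k'-k)(r-r')\bigr)^{C}}.
\end{equation}

\emph{Step 4: iteration.} Start from $\psi_0=1$ and apply \eqref{step} with $r_i=\frac94+2^{-i-2}$ and $k_i=k_0+1-2^{-i}$. With $J_i=J(\psi_i)$ and $X_i=e^{-\delta k_0}(J_i^\chi+J_i^{\chi'})$, this gives $J_{i+1}\le C^{i+1}(X_i+D)$.

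Let $k_0$ be a large constant. If $X_i>D$ for every $i$, De Giorgi's numerical lemma gives $J_i\to0$, which contradicts $D>0$. So $X_i\le D$ for some $i$. Apply \eqref{step} once more to this $\psi_i$, with radii $\frac94,2$ and levels $k_0+1,k_0+2$. This produces $\phi$, with $K=e^{k_0+2}$.

If $Lu=0$ on $3Q$, let $D\to0$. Then $\phi\to0$ in $\Wd$, so $u\le Kv$ a.e.\ in $2Q$. Both functions are $p$-superharmonic, so this holds everywhere in the interior of $2Q$.
\end{proof}

\subsection{The excess mass} Fix $u$ with $\tau:=Lu\ge0$. Write
\[\mu=\mu[u],\qquad\mu_h=\mu[h],\qquad w=u/h,\qquad w_Q=u_Q/h_Q,\]
with $w=\infty$ where $u=\infty$. (The symbol $w_Q$ is the one exception to our notation for infima.) Then $\mu=w^{p-1}\mu_h+\tau$. Proposition \ref{key}, applied to the pair $(w_Qh,u)$, gives
\begin{equation}\label{wh}
w\ge w_Q/K\ \text{ on }Q,\qquad w_R\ge w_Q/K\ \text{ for }R\subset Q .
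\end{equation}

Let $\tilde\mu$ be the restriction of $\mu$ to a cube containing $P\in\Q$, and evaluate $d_P,V_P,\alpha_P,e_P$ at $\tilde\mu$. By \eqref{wh} and \eqref{inf}, $d_P\gtrsim\beta_Pu_P$ and $V_P\lesssim u_P$. Hence $\alpha_P\gtrsim\beta_P$, and
\begin{equation}\label{e}
e_P\,\mu(P)\approx\mu_h(P)\,h_P^{1-p}d_PV_P^{p-2},\qquad e_P\lesssim u_P^{1-p}d_PV_P^{p-2}.
\end{equation}

For $t>0$ let $u^t=\min(u,th)$ and $\tau_t=Lu^t$. By \eqref{logc}, $u^t\in\Wl$. By (P3), $\tau_t\ge0$, and $\tau_t=\tau$ on $\{w<t\}$. Define
\[\Cp(E)=\inf\{\En(\phi):0\le\phi\in\Wd,\ \phi\ge h\text{ q.e.\ on }E\}.\]
By \eqref{picone} with $v=h$, replacing $\phi$ by $\min(\phi,h)$ does not increase $\En(\phi)$. By \eqref{picone} with $v=u^t$,
\begin{equation}\label{fluxcap}
\int_Eh\,d\tau_t\le t^{p-1}\Cp(E).
\end{equation}

\begin{lem}\label{caplem}
Let $E$ be a bounded union of countably many cubes $R$ with $h_R\le H$. Then $\Cp(\bigcup3R)\lesssim H^p\cp_\sigma(E)\le H^p\cp_p(E)$.
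\end{lem}

\begin{proof}
Take a minimizing sequence for $\cp_\sigma(E)$ with $0\le\phi\le h$. It is bounded in $\Wd$, because $\lambda<1$. A subsequence converges weakly and, as in (P4), $\sigma$-a.e. Since $h\in L^p(\sigma)$, the limit $\phi$ is a minimizer. It satisfies $L\phi\ge0$ and $\phi_{3R}\gtrsim1$. By \eqref{wh} applied to $\phi$, we get $\phi\gtrsim h/H$ on each $3R$.
\end{proof}

The \emph{excess mass} of $u$ in a cube $Q$ is
\[m(Q)=\mu(Q^+)+\frac1{h_Q}\Bigl(w_Q^{p-1}\Cp(Q^+)+\int_{Q\setminus Q^+}h\,d\tau\Bigr),\]
where $Q^+=Q\cap\{w>Kw_Q\}$. Clearly
\begin{equation}\label{m}
\tau(Q)\le m(Q),\qquad\mu(Q)\le m(Q)+(Kw_Q)^{p-1}\mu_h(Q).
\end{equation}

\begin{lem}\label{flux}
Let $t=Tw_Q$ with $T>K$. Then
\begin{equation}\label{fl}
\int_Qh\,d\tau_t\le T^{p-1}h_Q\,m(Q),\qquad h_Q\,m(Q)\lesssim T\int_{3Q}h\,d\tau_t .
\end{equation}
If $u\in\Wl$, then also
\begin{equation}\label{bottom}
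m(Q)\lesssim u_Q^{-1}\int_{9Q}u\,d\tau.
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from \eqref{fluxcap} on $Q^+$ and from $\tau_t=\tau$ on $Q\setminus Q^+$.

For the second, normalize so that $\ell(Q)=u_Q=h_Q=1$, and let $D>T\int_{3Q}h\,d\tau_T$. Apply Proposition \ref{key} to $(u^T,h)$, and truncate the resulting function at $h$. This gives $\psi\in W_0^{1,p}(3Q)$ with $0\le\psi\le1$, $\En(h\psi)\lesssim D$, and $\psi=1$ q.e.\ on $E=2Q\cap\{w>K\}$. So the last two terms of $m(Q)$ are $\lesssim D$.

It remains to bound $\mu(Q^+)$. By (P1) choose $u'$ with $\mu[u']=\mu|_{Q^+}$ and $\inf u'=0$. Then $u'\lesssim u$ everywhere. Outside $\frac32Q$, \eqref{inf} gives
\[u'\lesssim\operatorname{dist}(\cdot,Q)^{-(n-p)s}\lesssim h.\]
So $\{u'\ge C'h\}\subset\frac32Q\cap\{w>K\}$ for a large constant $C'$. Let $v=1+\min(u',C'h)$. By (P3), $\mu[v]$ is carried by $E$. Its total mass is $\mu(Q^+)$, because $v=1+u'$ off a compact set. Since $v\lesssim h$ on $3Q$, Lemma \ref{coer} applied to $v$ and then to $h$ gives
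\[\mu(Q^+)\le\int\psi^pd\mu[v]\lesssim\int h^{p-1/2}|\nabla\psi|^p\lesssim\En(h\psi)\lesssim D.\]

Finally, let $u\in\Wl$. Proposition \ref{key} on the cube $3Q$ gives $\Cp((3Q)^+)\lesssim\int_{9Q}u\,d\tau$. Also $h\lesssim u$ on $3Q$. For a constant $T>K\max(1,w_{3Q})$, inequality \eqref{fluxcap} therefore gives $\int_{3Q}h\,d\tau_T\lesssim\int_{9Q}u\,d\tau$. Now \eqref{bottom} follows from \eqref{fl}.
\end{proof}

\section{Upper bounds for approximate solutions}\label{upper}

In this section $u\in\Wd$ is a positive solution of $Lu=\omega$, and we assume $u\in L^\infty(\omega)$. The estimates will not depend on this bound.

\begin{prop}\label{upmass}
If $Q$ is dyadic and $10Q\subset Q^*\in\Q$, then
\[m(Q)\lesssim M_C(Q^*)^{1/2}\mu(Q^*)^{1/2}.\]
\end{prop}

\begin{proof}
Evaluate $d_P,V_P,\alpha_P,e_P$ and $\E^r$ at $\mu|_{Q^*}$. For a large constant $C_1$, chosen at the end, put
\[\widetilde M(Q)=\int_{10Q}\exp(C_1\E^{\ell(Q)})\,d\omega.\]
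Let $\Theta$ be the least constant such that $m(Q)\le\Theta\widetilde M(Q)$ for all dyadic $Q$ with $10Q\subset Q^*$. It is finite by \eqref{bottom}. In view of Lemma \ref{change}, it suffices to prove $\Theta\lesssim1$.

\emph{The stopping cubes.} Fix such a $Q$, normalized so that $\ell(Q)=u_Q=h_Q=1$, and let $\varepsilon>0$ be small. Call a dyadic cube $R\subset5Q$ with $\ell(R)\le1$ \emph{stopped} if
\[\sum_{P\ni z,\ \ell(R)<\ell(P)\le1}e_P>\varepsilon\qquad\text{for every }z\in100R.\]
Fix a small dyadic length $\ell_0$. Let $\mathcal S$ consist of the maximal stopped cubes of side at least $\ell_0$. Let $\mathcal S_0$ consist of the cubes of side $\ell_0$ which fill the rest of $5Q$.

Every $R\in\mathcal S$ has $\ell(R)\le\frac12$, so $10R\subset10Q$. If $R,R'\in\mathcal S$ and $10R$ meets $10R'$, then $\ell(R')\ge\ell(R)/2$, since otherwise the parent of $R'$ would be stopped. So the cubes $10R$ have bounded overlap, and
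\begin{equation}\label{gain}
\sum_{R\in\mathcal S}\widetilde M(R)\lesssim e^{-C_1\varepsilon}\widetilde M(Q).
\end{equation}

Let $\mathcal T$ be the family of dyadic cubes of side at most $1$ which contain a member of $\mathcal S\cup\mathcal S_0$. For $R\in\mathcal T$ with parent $\hat R$, put
\[\mathcal P(R)=\{P\in\Q:P\supset100\hat R,\ \ell(P)\le1\}.\]
These cubes lie in $7Q$. Since $\hat R$ is not stopped, and by \eqref{inf},
\begin{equation}\label{PR}
\sum_{\mathcal P(R)}e_P\le\varepsilon,\qquad u_R\lesssim1+\sum_{\mathcal P(R)}d_P .
\end{equation}

\emph{Claim 1. If $R\in\mathcal T$, $w_R\le T$ and $\varepsilon\le\varepsilon(T)$, then $h_R\lesssim1$.}

By \eqref{log} it suffices to show that $\sum_{\mathcal P(R)}\beta_P\le3^n$. Suppose not. List $\mathcal P(R)$ by decreasing size, and keep the shortest initial segment on which the sum exceeds $3^n$. On this segment $h_P\lesssim1$, and hence $1\lesssim u_P\lesssim T$ by \eqref{wh}.

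In one of the lattices the segment has $\sum\beta_P\ge1$. Keep the cubes of that lattice at which the running sum is at least $\frac12$. For these cubes $\frac12\le\sum\beta_P\lesssim1$. Also $V_P\gtrsim1$, because $d_P\gtrsim\beta_P$ along the segment. Therefore $\sum\alpha_P\lesssim\sum d_P\lesssim T$.

If $p\le2$, then $e_P\ge\beta_P$. If $p>2$, H\"older's inequality gives
\[\sum\beta_P\le\Bigl(\sum e_P\Bigr)^s\Bigl(\sum(\alpha_P+\beta_P)\Bigr)^{1-s}.\]
In both cases $\sum e_P\ge c(T)$, which contradicts \eqref{PR}.

\emph{Claim 2. There are constants $T_0$ and $0<c_0<1$ such that, if $R\in\mathcal T$ and $w_R\ge T_0$, some family $\mathcal C(R)\subset\mathcal P(R)$ satisfies}
\[\sum_{\mathcal C(R)}d_P\approx u_R,\qquad\text{\emph{and}}\qquad V_P\approx u_R,\quad w\ge c_0w_R\ \text{ \emph{on} }P\quad(P\in\mathcal C(R)).\]

Indeed $u_R\gtrsim T_0$. If $T_0$ is large, \eqref{PR} shows that $\sum_{\mathcal P(R)}d_P\gtrsim u_R$ within one lattice. Let $\mathcal C(R)$ consist of the cubes of that lattice at which the running sum has reached half its total. For them $u_R\lesssim V_P\lesssim u_P\le u_R$ and $h_P\le h_R$. So $w_P\gtrsim w_R$, and \eqref{wh} finishes the claim.

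\emph{The mass at high levels.} Let $Q'$ run over the dyadic cubes of side $\frac14$ in $7Q$. They satisfy $10Q'\subset10Q$. Fix a constant $T_1\ge KT_0$ with $c_0T_1/K>Kw_{Q'}$ for all $Q'$. Put
\[\Omega=5Q\cap\{w>T_1\},\qquad\Sigma=\sum_{R\in\mathcal S\cup\mathcal S_0}m(R).\]
If $Kw_R\le T_1$, then $\mu(R\cap\Omega)\le m(R)$. Let $\mathcal C$ be the union of the families $\mathcal C(R)$ over the other $R\in\mathcal S\cup\mathcal S_0$. Summing over those $R$, Claim 2 and \eqref{e} give
\[\sum_Rw_R^{p-1}\mu_h(R)\lesssim\sum_{P\in\mathcal C}\mu_h(P)h_P^{1-p}d_PV_P^{p-2}\lesssim\sum_{P\in\mathcal C}e_P\,\mu(P).\]
Each $\mathcal P(R)$ contains all ancestors of side at most $1$ of its members. So \eqref{PR} gives $\sum_{\mathcal C}e_P\one_P\le3^n\varepsilon$. Moreover the cubes of $\mathcal C$ lie in $\bigcup(Q')^+$. Using \eqref{m}, we conclude that
\begin{equation}\label{high}
\mu(\Omega)\lesssim\Sigma+\varepsilon\sum m(Q').
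\end{equation}

\emph{The measure $\tau_T$.} Let $T=2KT_1/c_0$. The cube $3Q$ is covered by two families. The first consists of the $R\in\mathcal S\cup\mathcal S_0$ with $Kw_R<T$. The second consists of the maximal $R\in\mathcal T$ inside $3Q$ with $Kw_R\ge T$. In both families $w_R\approx1$, so $h_R\lesssim1$ by Claim 1.

For the first family, \eqref{fl} gives $\int_Rh\,d\tau_T\lesssim m(R)$. Let $E$ be the union of the second family. For each of its cubes $R$, the members of $\mathcal C(R)$ lie in $\Omega$. So $\W(\mu|_\Omega)\gtrsim1$ on $E$. By \eqref{fluxcap}, Lemma \ref{caplem} and (P1),
\[\int_Eh\,d\tau_T\lesssim\cp_p(E)\lesssim\mu(\Omega).\]
Together with \eqref{fl} and \eqref{high}, this gives
\[m(Q)\lesssim\int_{3Q}h\,d\tau_T\lesssim\Sigma+\varepsilon\sum m(Q'),\]
with a constant independent of small $\varepsilon$.

\emph{Conclusion.} Let $\ell_0\to0$. By \eqref{bottom}, lower semicontinuity of $u$ and dominated convergence, $\limsup\sum_{\mathcal S_0}m(R)\lesssim\omega(10Q)$. Using \eqref{gain}, we arrive at
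\[\Theta\le C+C(e^{-C_1\varepsilon}+\varepsilon)\Theta .\]
Choosing first $\varepsilon$ small and then $C_1$ large gives $\Theta\le2C$.
\end{proof}

\begin{prop}\label{uppt}
Let $R,Q\in\Q$ contain $x$, with $\ell(R)\le\ell(Q)$. Then
\begin{equation}\label{up1}
u_R\lesssim\sum_{P\ni x,\ \ell(R)\le\ell(P)\le\ell(Q)}\Bigl(\frac{h(x)}{h_P}\Bigr)^CD_C(P)+\Bigl(\frac{h(x)}{h_Q}\Bigr)^Cu_Q .
\end{equation}
If $h(x)<\infty$, the last term tends to $0$ as $\ell(Q)\to\infty$. If $Q$ carries $\omega$, then
\begin{equation}\label{up2}
u_Q\lesssim\kappa(Q)^{2s}D_C(Q).
\end{equation}
\end{prop}

\begin{proof}
For $P\in\Q$ choose $P^*\in\Q$ with $P^*\supset10P$ and $\ell(P^*)=16\ell(P)$. Apply \eqref{m} and Proposition \ref{upmass} to the $3^n$ dyadic cubes which make up $P$:
\[d_P(\mu)\lesssim D_C(P^*)^{1/2}d_{P^*}(\mu)^{1/2}+\beta_Pu_P .\]
Let $d_k,D_k,\beta_k$ be the sums of $d_P(\mu),D_C(P),\beta_P$ over the cubes $P\ni x$ of side $3\cdot2^k$. Put $U_k=\sum_{l\ge k}d_l$, so that $U_k\approx U_{k+1}\approx u_P$ for these cubes. Then
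\[d_k\le\tfrac12d_{k+4}+CD_{k+4}+C\beta_kU_{k+1}.\]
Summing and absorbing, we get for $k\le k_0$
\[U_k\lesssim U_{k_0}+\sum_{k\le l<k_0}(D_l+\beta_lU_{l+1}).\]
The discrete Gronwall inequality and \eqref{log} give \eqref{up1}. The last term of \eqref{up1} tends to $0$ because $h\ge1$ and $u\in L^{np/(n-p)}$.

Now let $Q$ carry $\omega$, and normalize so that $\ell(Q)=u_Q=h_Q=1$. A point $y\notin2Q$ is the centre of a cube $R$ with $3R\cap Q=\emptyset$ and $\ell(R)\approx\operatorname{dist}(y,Q)$. Proposition \ref{key} gives $u(y)\le Kw_Rh(y)$. Since $Q\subset CR$, \eqref{wh} gives $w_R\lesssim1$. So for a large constant $T$ the measure $\tau_T$ is carried by $3Q$. As $u^T\in\Wd$ and $u^T\ge1$ on $Q$,
\[\cp_\sigma(Q)\le\En(u^T)=\int u^Td\tau_T\le T\int_{3Q}h\,d\tau_T\lesssim M_C(Q^*)^{1/2}.\]
The last step uses \eqref{fl} and Proposition \ref{upmass} on the dyadic cubes which make up $3Q$, and $\mu(Q^*)\lesssim1$. Finally $M_C(Q^*)\lesssim M_C(Q)$, because $\omega|_{Q^*}=\omega|_Q$ and $e_P\lesssim1$. This proves \eqref{up2}.
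\end{proof}

\section{Lower bounds: the proofs of Theorems \ref{thm1}(i) and \ref{thm2}(i)}\label{lower}

\subsection{A lower bound for the mass}\label{lowmass} Let $u$ be any supersolution, so that $\omega\le\tau\le\mu$.

\begin{prop}\label{low}
There is $c>0$ such that $M_c(Q)\lesssim\mu(5Q)$ for every $Q\in\Q$.
\end{prop}

\begin{proof}
Evaluate $d_P,V_P,e_P$ at $\mu|_{5Q}$. Fix a lattice, and a cube $Q_1$ in it which meets $Q$ and has side $\ell(Q)$. By Lemma \ref{change} and H\"older's inequality, it suffices to prove
\begin{equation}\label{goal}
\int_{Q_1}\exp\Bigl(c\sum_{P\subset Q_1}e_P\one_P\Bigr)d\tau\lesssim\mu(3Q_1),
\end{equation}
where $P$ runs over that lattice.

Let $B\ge2K^2$ and then $H$ be large constants. Normalize so that $h_{100Q_1}=1$. Say that $P$ lies in \emph{block} $i\ge0$ if $H^i\le h_{100P}<H^{i+1}$. Let $\mathcal W_i$ be the family of maximal cubes $R\subset Q_1$ with $h_{100R}\ge H^i$. For $R\in\mathcal W_i$ we have $h_R\approx H^i$. As in Section \ref{upper}, two cubes of $\mathcal W_i$ whose dilates by $9$ meet have comparable sides, so these dilates have bounded overlap.

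Each $R\in\mathcal W_{i+1}$ lies in a cube $R^\flat\in\mathcal W_i$, and $9R\subset2R^\flat$ because $H$ is large. Call $R$ \emph{resonant} if $w_R\le Bw_{R^\flat}$. Let $\mathcal N(z)$ be the number of resonant cubes containing $z$.

\emph{Step 1: we show that $\tau(\{\mathcal N\ge k\})\lesssim2^{-k}\mu(3Q_1)$ for $k\ge1$.} In this step the constants do not depend on $H$.

For $P\in\mathcal W_i$ let $\mathcal R(P)$ be the set of resonant $R$ with $R^\flat=P$, and let $E=\bigcup_{\mathcal R(P)}9R$. For these cubes $w_{3R}\approx w_P$. Take $t=Tw_P$ with $T$ a large constant. By \eqref{fl},
\begin{equation}\label{r1}
\sum_{\mathcal R(P)}m(3R)\lesssim\frac1{Hh_P}\int_Eh\,d\tau_t\lesssim\frac{m(3P)}H .
\end{equation}

We need a second bound for this sum. For a large constant $C'$, cover $E$ by the maximal dyadic cubes $R'$ which meet $E$ and satisfy $h_{R'}\ge C'h_P$. They lie in $\frac52P$, and $h_{R'}\lesssim h_P$. On $\frac52P$ we have $h\lesssim h_P+\W(\mu_h|_{3P})$. So $\W(\mu_h|_{3P})\ge h_P$ on each $R'$. Lemma \ref{caplem} and (P1) give $\Cp(E)\lesssim h_P\mu_h(3P)$. By \eqref{fluxcap} and the first inequality in \eqref{r1},
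\begin{equation}\label{r2}
\sum_{\mathcal R(P)}m(3R)\lesssim H^{-1}w_P^{p-1}\mu_h(3P).
\end{equation}

Now fix $P_0\in\bigcup\mathcal W_i$. Let $\mathcal G(P_0)$ be the family of maximal resonant cubes strictly inside $P_0$. Let $\mathcal H$ be the family of cubes of $\bigcup\mathcal W_i$ strictly inside $P_0$ which lie in no member of $\mathcal G(P_0)$. Then $\mathcal G(P_0)=\mathcal R(P_0)\cup\bigcup_{P\in\mathcal H}\mathcal R(P)$.

Suppose that $P\in\mathcal H\cap\mathcal W_i$ and $P'\in\mathcal H\cap\mathcal W_{i'}$, where $i<i'$, and that $3P$ meets $3P'$. The ancestor $P''\in\mathcal W_i$ of $P'$ satisfies $w_P\approx w_{P''}\le B^{i-i'}w_{P'}$. Hence, by \eqref{wh},
\[\sum_{P\in\mathcal H}w_P^{p-1}\one_{3P}\lesssim w^{p-1}.\]
Also $w_P>Bw_{P_0}$ for $P\in\mathcal H$, so $3P\subset(3P_0)^+$ when $B$ is large. Therefore
\[\sum_{P\in\mathcal H}w_P^{p-1}\mu_h(3P)\lesssim\mu((3P_0)^+)\le m(3P_0).\]
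Use \eqref{r1} for $P_0$ and \eqref{r2} for $P\in\mathcal H$. For large $H$ this gives
\[\sum_{\mathcal G(P_0)}m(3R)\le\tfrac12m(3P_0).\]
For $P_0=Q_1$ we use \eqref{r2} throughout, and get the bound $C\mu(3Q_1)$ instead. Since $\tau(R)\le m(3R)$, iteration completes Step 1.

\emph{Step 2: irregular cubes.} From now on $H$ is fixed. Along a chain of cubes, let $R_i$ denote the member of $\mathcal W_i$. We use the elementary bound
\begin{equation}\label{tele}
\sum_{P'\supseteq P}d_{P'}V_{P'}^{p-2}\lesssim V_P^{p-1}\lesssim u_P^{p-1}.
\end{equation}
Call a cube $P$ in block $i\ge1$ \emph{irregular} if $w_P\le(B/K)w_{R_{i-1}}$. Call all other cubes \emph{regular}. If $P$ is irregular, then \eqref{wh} shows that $R_i$ is resonant and $u_P\approx u_{R_i}$. By \eqref{e} and \eqref{tele}, the irregular cubes of one block of a chain have $\sum e_P\lesssim1$. Hence
\[\sum_{P\text{ irregular}}e_P\one_P\lesssim\mathcal N.\]

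\emph{Step 3: regular cubes.} Fix a point $y$. Let $x_i$ be the supremum of $w_P$ over the regular cubes $P\ni y$ in block $i$, and $0$ if there are none. If $x_i>0$ and $i'\le i-2$, then $x_i>(B/K)w_{R_{i-1}}\ge2x_{i'}$. By \eqref{tele} and \eqref{wh},
\[\sum_{P\ni y,\ P\text{ regular}}h_P^{1-p}d_PV_P^{p-2}\lesssim\sum_ix_i^{p-1}\lesssim w(y)^{p-1}.\]
Integrate this over a cube $P_0\subset Q_1$ against $\mu_h$. By \eqref{e} we get the Carleson condition
\[\sum_{P\subset P_0,\ P\text{ regular}}e_P\,\mu(P)\le C\mu(P_0).\]
Expanding the $k$th power and summing first over the smallest cube, as in \cite{JV13}, we find
\[\int\Bigl(\sum_{P\text{ regular}}e_P\one_P\Bigr)^kd\mu\le k!\,C^k\mu(Q_1).\]
Since $\tau\le\mu$, the three steps together give \eqref{goal}.
\end{proof}

To pass to a pointwise bound, fix $x$ with $u(x)<\infty$. Then $h(x)<\infty$ by \eqref{wh}. Take finitely many cubes $P\ni x$ with $2^i\le h(x)/h_P<2^{i+1}$, and let $P'$ be a smallest one. By Proposition \ref{low}, \eqref{inf} and \eqref{wh},
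\[\sum D_c(P)\lesssim u_{P'}\le K2^{-i}u(x).\]
We may assume $c\le\frac12$. Summing over $i\ge0$ gives $F_c(x)\lesssim u(x)$.

Next, let $Q\ni x$ carry $\omega$. By \eqref{m}, \eqref{fl}, \eqref{fluxcap} and Lemma \ref{caplem}, we have $\omega(Q)\lesssim u_Q^{p-1}\cp_\sigma(Q)$. With Proposition \ref{low}, this gives
\[\kappa(Q)^{1/2}M_{c/2}(Q)\le\bigl(\kappa(Q)\omega(Q)M_c(Q)\bigr)^{1/2}\lesssim u_Q^{p-1}\ell(Q)^{n-p}.\]
Since $u_Qh(x)/h_Q\le Ku(x)$, we get $F^Q_c(x)\lesssim u(x)$ after decreasing $c$.

\subsection{Return to the original measure} From now on $\sigma$ and $h$ have their original meaning.

\begin{lem}\label{ground}
We have $Lh=0$. On every cube $Q$,
\[\frac{h_j}{(h_j)_Q}\le K\frac h{h_Q},\qquad\frac h{h_Q}\lesssim\liminf_j\frac{h_j}{(h_j)_Q}.\]
\end{lem}

\begin{proof}
By (P4) and Fatou's lemma, $Lh\ge0$. So $h$ is a supersolution for each $\sigma_j$, and Proposition \ref{key} gives the first inequality. Let $\hat h_j$ be the normalized functions which converge to $h$. Then $h\le\liminf\hat h_j$, and $\limsup(\hat h_j)_Q\le\operatorname{ess\,inf}_Qh\lesssim h_Q$. This gives the second inequality. It also shows that $\hat h_j\lesssim h$ on $Q$ for large $j$, so $Lh=0$ by dominated convergence.
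\end{proof}

A supersolution for $\sigma$ is a supersolution for every $\sigma_j$. So it satisfies the lower bounds just proved, formed with $\sigma_j$ and $h_j$. By Lemma \ref{ground} and Fatou's lemma, $\beta_P\lesssim\liminf_j\beta_P^{(j)}$. Also $\cp_{\sigma_j}(Q)\downarrow\cp_\sigma(Q)$. Another application of Fatou's lemma proves Theorems \ref{thm1}(i) and \ref{thm2}(i). \qed

\section{Existence of solutions to \eqref{eq}}\label{exist}

\begin{proof}[Proof of Theorems \ref{thm1}(ii) and \ref{thm2}(ii)]
\emph{Approximation of the data.} By (P2), for a large constant $C$ the set $G_R=R\cap\{h\le Ch_R\}$ fills at least half of the cube $R$. Let $\omega^j$ be obtained by spreading the mass $\omega(R)$ uniformly over $G_R$, for each dyadic cube $R$ of side $2^{-j}$. Put $\ell_j=3\cdot2^{-j}$, and let $Q\in\Q$ have $\ell(Q)\ge\ell_j$. We claim that replacing $\omega$ by $\omega^j$ increases $M_c(Q)$ by at most a factor $C(c)$.

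The terms $e_P$ with $\ell(P)\ge\ell_j$ do not change, because these cubes are unions of the cubes $R$. Consider the smaller cubes $P$ containing a point of $G_R$. By \eqref{log} they have $\sum\beta_P\lesssim1$. Comparing $P$ with its ancestor of side $\ell_j$ gives $\alpha_P(\omega^j|_Q)\lesssim(\ell(P)/\ell_j)^{ps}$. Since $e_P\le\alpha_P+\beta_P$, the claim follows.

Let $v_j$ be the minimal solution (P5) with potential $\sigma_j$ and data $\omega^j|_{B(0,j)}$. Restrict these data further to $\{v_j\le N_j\}$, with $N_j$ so large that the mass lost is at most $1/j$. Call the resulting measure $\omega_j$, and its minimal solution $u_j$. Then $\omega_j\to\omega$ weakly. Also $u_j\le v_j$, so $u_j\in L^\infty(\omega_j)$, and Proposition \ref{uppt} applies.

We may replace $(\sigma_j,h_j,\omega_j)$ by $(\sigma,h,\omega)$ in its conclusions, for cubes of side at least $\ell_j$, at the cost of larger constants. For $\sigma_j$ and $h_j$ this follows from Lemma \ref{ground} and $\cp_{\sigma_j}\ge\cp_\sigma$. For the data it follows from Lemma \ref{change} and the claim above. Thus, whenever $x\in R\in\Q$ and $j$ is large,
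\[(u_j)_R\lesssim F_C(x).\]
If $Q\ni x$ carries $\omega$ and $\ell(R)\le\ell(Q)$, we get in the same way
\[(u_j)_R\lesssim F^Q_C(x),\qquad(u_j)_Q\lesssim\kappa(Q)^{2s}D_C(Q).\]

\emph{A supersolution.} Under the hypothesis of either theorem, (P4) applies to $(u_j)$. By Fatou's lemma the limit $U$ is a supersolution. By (P2), $U_R\lesssim\liminf(u_j)_R$. Shrinking $R$ to $x$ and using lower semicontinuity, we get $U\lesssim F_C$, and $U\lesssim F_C^Q$ on $Q$. The function $U-\inf U$ is again a supersolution, so we may assume $\inf U=0$.

\emph{A solution below $U$.} The measures
\[\nu_k=\mu[\min(U,k)]-U^{p-1}\one_{\{U<k\}}\sigma\]
are nonnegative by (P3), and converge weakly to $LU\ge\omega$. Approximate the density $d\omega/dLU$ in $L^1_{\rm loc}(LU)$ by continuous, compactly supported functions $0\le f_i\le1$. Choose $k_i\to\infty$ so that $f_i\nu_{k_i}\to\omega$ weakly.

Let $\tilde u_i$ be the minimal solution with potential $\one_{\{U<k_i\}}\sigma_i$ and data $f_i\nu_{k_i}$. By (P5), $\tilde u_i\le\min(U,k_i)$. By (P4) and dominated convergence, a subsequence tends to a solution $u\le U$ of \eqref{eq}.
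\end{proof}

\section{Examples}\label{examples}

\subsection{Point masses: the proof of Theorem \ref{thm0}} Let $\omega=\delta_y$. Then $\alpha_P\approx1$ and $e_P\approx\beta_P^{p-1}$ for $P\ni y$. Hence $1+\E^r(\delta_y)(y)\approx1+I(r)$, and the finiteness of $M_c(Q)$ does not depend on $c$. Lemma \ref{caplem}, applied to $\sigma_j$, gives $\cp_\sigma(3Q)\lesssim\cp_\sigma(Q)$ in the limit.

Now apply Theorem \ref{thm2} with a cube $Q\ni x,y$ of side comparable to $|x-y|$. The sum in $F_c^Q(x)$ has a bounded number of nonzero terms, each controlled by the final term. \qed

\subsection{Potentials with $\lambda<1$}\label{sub} If $\lambda\le\lambda_0<1$, then
\begin{equation}\label{beta}
\sigma(P)\le\ell(P)^{n-p}\beta_P^{p-1}\le C(n,p,\lambda_0)\,\sigma(3P).
\end{equation}
Only the second inequality needs proof, and by Lemma \ref{ground} we may take $h=h_j$. Normalize so that $\ell(P)=h_P=1$. Testing the equation with $(h-k)_+\eta^p$ gives
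\[\int|\nabla((h-k)_+\eta)|^p\lesssim\int(h-k)_+^p|\nabla\eta|^p+k^p\sigma(3P).\]
By Step 2 of Proposition \ref{key}, $\int_{\frac52P}h^p\lesssim1$. De Giorgi's iteration, stopped as in Step 4 there, gives $\int_{2P}(h-k)_+^p\lesssim\sigma(3P)$ for a large constant $k$. The last display and Hardy's inequality then give $\int_Ph^pd\sigma\lesssim\sigma(3P)$, which proves \eqref{beta}.

By \eqref{beta} and \eqref{log}, $1+\log(h(x)/h_P)\approx1+\W^{\ell(P)}\sigma(x)$. Up to constants, $e_P$ lies between $\beta_P$ and $\beta_P^{p-1}$. So Theorem \ref{thm1} yields both bounds \eqref{JV} for every $\lambda<1$.

\subsection{Thin tubes: the proof of Theorem \ref{thm3}} We build $\sigma$ from tubes along which the quotient of two supersolutions can hardly vary. Let $\gamma=(n-1-p)s$. The hypothesis says that either $p<2$ and $\gamma>p$, or $p\ge2$ and $\gamma\ge2$.

Write $x=(x',x_n)$, and let $y_i=(10^i,0,\dots,0)\in\R^{n-1}$ for $i\ge1$. By (P1) there is a $p$-superharmonic function $v$ on $\R^{n-1}$ with $\mu[v]=\sum\delta_{y_i}$ and $\inf v=1$. Let $\rho=|x'-y_i|$. For $\rho<3$ we have $v\approx\rho^{-\gamma}$ and $|\nabla\log v|\lesssim1/\rho$. The gradient of $v$ is asymptotic at $y_i$ to that of the fundamental solution \cite{KV86}. So $|\nabla\log v|\approx1/\rho$ for $\rho$ less than some $\rho_i\in(0,1)$.

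Given small numbers $\epsilon_i$, replace $v$ by $\min(v,\epsilon_i^{-\gamma})$ on the unit ball about each $y_i$. Regard the result as a function $g$ on $\R^n$, and put $\sigma=g^{1-p}\mu[g]$. Then $Lg=0$, so $\lambda\le1$.

Fix $i$, and write $\epsilon=\epsilon_i$, $b=\nabla\log g$ and $\varrho=\max(\rho,\epsilon)$. The constants below may depend on $i$, but not on the numbers $\epsilon_k$. Define a length $l$ and a radial probability measure $\pi$ on $\R^{n-1}$ as follows.
\begin{itemize}
\item If $p<2$, let $l^p=\epsilon^{p-\gamma}$. Let $\pi$ be uniform on a ball $\{\rho<c\epsilon\}$ on which $g$ is constant.
\item If $p\ge2$, let $l^2=\int_{C\epsilon}^{\rho_i}\rho^{1-\gamma}d\rho$. Let $\pi$ have density proportional to $\rho^{3-n-\gamma}$ on $\{C\epsilon<\rho<\rho_i\}$, where $g=v$.
\end{itemize}
In both cases $l\to\infty$ as $\epsilon\to0$. Using $p\gamma=n-1-p+\gamma$, one checks that
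\begin{equation}\label{pi}
d\pi\lesssim g^pG(1/l,b)\,dx',\qquad\int_{\rho<3}g^pG(1/l,b)\,dx'\lesssim1 .
\end{equation}

Let $Z_k=\{1<\rho<2,\ kl<x_n<(k+1)l\}$ and $\omega=\one_{Z_0}dx$. Let $u$ be any supersolution, and put $t=\log(u/g)$. Apply \eqref{cacc} to the pair $(g,u)$, with $k=-\infty$ and $\eta=\eta_1(\rho)\eta_2(x_n/l)^2$. Here $\eta_1$ and $\eta_2$ are fixed cutoffs, with $\eta_1=1$ on $[0,2]$, $\eta_1=0$ beyond $3$, and $\eta_2=1$ on $[0,3]$. By \eqref{pi},
\begin{equation}\label{tube}
\int_0^{3l}\int_{\rho<2}g^pG(\nabla t,b)\,dx'dx_n\lesssim l .
\end{equation}

We have $l\,|\nabla t|\,G(1/l,b)\le G(1/l,b)+G(\nabla t,b)$. So \eqref{pi} and \eqref{tube} show that $\bar t(x_n)=\int t\,d\pi$ has total variation $\lesssim1$ on $(0,3l)$.

Next let $X=\varrho|\nabla t|$. Then $g^pG(\nabla t,b)\gtrsim\varrho^{1-n-\gamma}\min(X^2,X^p)$. Let $t^\circ(x_n)$ be the mean of $t$ over $\{1<\rho<2\}$. Integrating along radii, and splitting according to whether $X$ exceeds $(\varrho/2)^{\gamma/\max(p,2)}$, we get
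\[|\bar t-t^\circ|\lesssim\int_{\rho<2}X\varrho^{1-n}dx'\lesssim1+\int_{\rho<2}g^pG(\nabla t,b)\,dx'.\]
Hence the means of $t$ over $Z_0$ and $Z_2$ differ by $O(1)$. By (P1), $u\gtrsim1$ on $Z_0$. Since $g\approx1$ on both sets, $\sup_{Z_2}u\gtrsim1$.

On the other hand, (P5) gives $1\le h_j\le g$, so $1\lesssim h\le g$. Let $P$ meet $Z_0\cup Z_2$. Then $\beta_P=0$ if $P$ is small, and in general
\[\beta_P^{p-1}\lesssim\ell(P)^{1+p-n}\log(2+\ell(P)).\]
As $e_P\lesssim\beta_P+\beta_P^{p-1}$ and $n-p>1$, all the potentials $\E^r$ are bounded on $Z_0$. So on $Z_2$,
\[F_c\le C(c,i)\,\W\omega\le C'(c,i)\,l^{-\gamma}.\]
Choose $\epsilon_i$ so small that this is incompatible with $u\le iF_i$. Since $cF_c$ increases with $c$ and $i$ is arbitrary, the theorem follows. \qed

\end{document}
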